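\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\eps{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{\bf Fisher's inequality for coverings, with optimal weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Horsley extended Fisher's inequality to a lower bound on the size of a $(v,k,\lambda)$-covering, under the hypothesis that the excess at a point of least possible degree is small. We give a form of his bound that needs no such hypothesis. We then prove a weighted Fisher inequality in which each point contributes according to its degree, and we determine the best possible weights as $v/k\to\infty$. The resulting bounds improve the earlier ones by an amount of order $v/k$ for a proportion $\pi^2/12$ of the parameter sets below the Fisher threshold. We also obtain some exact results on covering numbers.
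\end{abstract}

\section{Introduction}

Throughout, $v$, $k$ and $\lambda$ are positive integers with $3\leq k<v$. A \emph{$(v,k,\lambda)$-covering} is a collection of $k$-subsets (\emph{blocks}) of a set of $v$ \emph{points} in which every two points lie in at least $\lambda$ common blocks. The least possible number of blocks is $C_\lambda(v,k)$, written $C(v,k)$ when $\lambda=1$. Define integers $r$, $d$ and $n$ by
\[\lambda(v-1)=r(k-1)-d,\qquad 0\leq d<k-1,\qquad n=r-\lambda .\]
Then $r>\lambda v/k$ and $n\geq1$. The number $r(u)$ of blocks on a point $u$ is at least $r$, which gives the Sch\"onheim bound $C_\lambda(v,k)\geq vr/k$ \cite{Sch}.

Fisher's inequality \cite{Fis} says that a design has $r\geq k$, so one expects the Sch\"onheim bound to be improvable when $r<k$. Early results of this kind are due to Todorov \cite{TodLB} and F\"uredi \cite{Fur}. Horsley \cite[Theorem 1]{Hor} adapted Bose's rank argument \cite{Bos} to show that
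\begin{equation}\label{hor}
C_\lambda(v,k)\geq\frac{v(r+1)}{k+1}\qquad\text{if } d<r-\lambda .
\end{equation}
He obtained further bounds \cite[Theorems 11 and 14]{Hor} by greedily selecting a diagonally dominant submatrix. Franceti\'c, Herke and Horsley \cite{FHH} sharpened the analysis of the greedy step, and Horsley and Singh \cite{HS} carried the method over to $t$-coverings. For $\lambda=1$, Hall, Horsley and Stinson \cite{HHS} bounded $k/v$ from below in terms of the number of blocks alone.

Our first result contains \eqref{hor} and applies for every $d$.

\begin{theorem}\label{basic}
Let $m=\lfloor d/(r-\lambda)\rfloor+1$. Then
\[C_\lambda(v,k)\geq\left\lceil\frac{v(r+1)}{k+m}\right\rceil .\]
\end{theorem}

Like \eqref{hor}, this takes account only of the points of degree $r$. To bring in the others, define for each point $u$ of a covering
\[\rho(u)=\frac{k\,r(u)-\lambda v}{r(u)-\lambda}\geq1 .\]
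At most $\lfloor\rho(u)\rfloor$ points, counting $u$, can lie in all the blocks on $u$. The natural form of Fisher's inequality for a covering with $b$ blocks would therefore be
\begin{equation}\label{ideal}
b\geq\sum_u\frac1{\lfloor\rho(u)\rfloor}.
\end{equation}
We show that \eqref{ideal} is false in general, but that a slightly weaker inequality always holds and that \eqref{ideal} itself holds asymptotically. Let $h(x)=\lfloor x\rfloor+(x-\lfloor x\rfloor)^2$, so that $\lfloor x\rfloor\leq h(x)\leq x$.

\begin{theorem}\label{weighted}
Every $(v,k,\lambda)$-covering has at least $\sum_u 1/h(\rho(u))$ blocks.
\end{theorem}

\begin{theorem}\label{optimal}
For each $\eps>0$ there is an $x_0$, depending only on $\eps$, such that every $(v,k,\lambda)$-covering with $v/k\geq x_0$ has at least
\[\sum_u\frac1{\lfloor\rho(u)+\eps\rfloor}-\eps v\]
blocks.
\end{theorem}

The weight $1/\lfloor\rho\rfloor$ is best possible at every value of $\rho$ (Proposition~\ref{sharp}). For covering numbers, Theorem~\ref{optimal} has the following consequence.

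\begin{corollary}\label{asym}
Consider a sequence of parameter sets with $v/k\to\infty$, $k/r\to\kappa<\infty$ and $d/r\to\theta$. Let $m_0=\lfloor1+\theta\rfloor$ and $m_1=\lfloor1+\theta+\kappa\rfloor$. If $\kappa>m_0$, then
\[C_\lambda(v,k)\geq\frac vk\left(r+\frac{m_1(\kappa-m_0)}{\kappa(m_1-m_0)}-o(1)\right).\]
\end{corollary}

For example, if $\theta+\kappa<2$ then the gain over the Sch\"onheim bound is twice that of \eqref{hor}.

If Theorem~\ref{weighted} is weakened by replacing $h(x)$ with $x$, it yields
\begin{equation}\label{hhs}
C_\lambda(v,k)\geq\frac vk\left(r+1-\frac{\delta((r+1)\delta+\lambda)}{n+\delta^2}\right),\qquad\text{where }\delta=r-\frac{\lambda v}k .
\end{equation}
For $\lambda=1$ this is, as far as we can tell, the bound of \cite{HHS} in another form. We claim no novelty for \eqref{hhs} and count it among the earlier bounds. The non-asymptotic results below imply \eqref{hhs} and each of the lower bounds on covering numbers in \cite[Theorems 1, 11 and 14]{Hor}.

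Section~\ref{prelim} sets up notation. Theorems~\ref{basic} and~\ref{weighted} are proved in Sections~\ref{basicSec} and~\ref{weightSec}, and Section~\ref{smallSec} refines them for $d<r-\lambda$. Section~\ref{optSec} proves Theorem~\ref{optimal} and shows that its weights are optimal. Section~\ref{exactSec} gives exact results.

\section{Notation and preliminary results}\label{prelim}

For a real symmetric matrix $A$, let $\pi(A)$ be its number of positive eigenvalues, with multiplicity. This is the largest dimension of a subspace on which $A$ is positive definite, so it does not increase on passing to a principal submatrix. We write $A\preceq A'$ if $A'-A$ is positive semidefinite.

Given a covering with $b$ blocks, let $X$ be its $v\times b$ incidence matrix and let $M=XX^T-\lambda J$, where $J$ is the all-ones matrix. Let $V_i$ be the set of points with $r(u)=r+i$, let $v_i=|V_i|$, and put
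\[s=n+d=rk-\lambda v,\qquad \rho_i=\frac{s+ik}{n+i}.\]
The following facts are immediate from the definitions.
\begin{itemize}
\item $0\leq M_{uw}\leq M_{uu}$ for all points $u$ and $w$.
\item If $u\in V_i$, then $M_{uu}=n+i$, row $u$ of $M$ has sum $s+ik$, and $\rho(u)=\rho_i$.
\item $\sum_i v_i=v$ and $\sum_i iv_i=bk-rv$.
\item Since $nk-s=\lambda(v-k)>0$, the sequence $\rho_i$ is concave and the sequence $1/\rho_i$ is convex.
\item If $r<k$, then $k\geq n+2$ and hence $\rho_1\geq2$.
\end{itemize}

The first lemma is Bose's argument, as used in \cite{Hor}.

\begin{lemma}\label{bose}
$b\geq\pi(M)$.
\end{lemma}

\begin{proof}
We have $M\preceq XX^T$, so $\pi(M)\leq\pi(XX^T)=\rank X\leq b$.
\end{proof}

\begin{lemma}\label{matrix}
Let $A$ be a real symmetric matrix.
\begin{itemize}
\item[(a)] If $A_{uu}\geq\sum_{w\neq u}|A_{uw}|$ for all $u$, then $A$ is positive semidefinite. If all these inequalities are strict, then $A$ is positive definite.
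\item[(b)] If $A\preceq D$, where $D$ is diagonal with positive diagonal entries, then $\pi(A)\geq\sum_uA_{uu}/D_{uu}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Gershgorin's theorem. For (b), the matrix $D^{-1/2}AD^{-1/2}$ has $\pi(A)$ positive eigenvalues, each at most $1$, so its trace is at most $\pi(A)$.
\end{proof}

As in \cite{Hor}, for $\alpha\geq\beta\geq0$ define
\begin{equation}\label{cb}
CB(\alpha,\beta)=\frac{v(r(\alpha-\beta)+\alpha)}{k(\alpha-\beta)+1}
=\frac vk\left(r+\frac{k\alpha-r}{k(\alpha-\beta)+1}\right).
\end{equation}
This exceeds $vr/k$ exactly when $k\alpha>r$, and in that case it is strictly increasing in $\beta$. It is strictly increasing in $\alpha$ when $k\beta<r+1$, and so in particular when $\beta\leq1/\rho_1$. The next lemma is a slight extension of \cite[Lemma 9]{Hor}.

\begin{lemma}\label{calc}
Let $\alpha\geq\beta\geq0$. If a covering has $b\geq\sum_i(\alpha-i(\alpha-\beta))v_i$, then $b\geq CB(\alpha,\beta)$. The hypothesis holds if $\alpha\geq2\beta$ and $b\geq\alpha v_0+\beta v_1$.
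\end{lemma}

\begin{proof}
The sum equals $\alpha v-(\alpha-\beta)(bk-rv)$, and we solve for $b$. If $\alpha\geq2\beta$, the terms with $i\geq2$ are nonpositive.
\end{proof}

\section{Basic bound}\label{basicSec}

We replace the greedy selection in \cite{Hor} by the partition argument of Lov\'asz \cite{Lov}.

\begin{proof}[Proof of Theorem~\ref{basic}]
Take a covering with $b$ blocks. Divide $V_0$ into $m$ parts, possibly empty, so as to minimise the sum of $M_{uw}$ over pairs of distinct points in the same part. Let $u$ lie in a part $S$. Moving $u$ to another part cannot lower the sum, and the off-diagonal entries in row $u$ total $d$. Hence
\[\sum_{w\in S\setminus\{u\}}M_{uw}\leq\frac dm<n=M_{uu}.\]
By Lemma~\ref{matrix}(a), each part indexes a positive definite submatrix of $M$. Taking a largest part, Lemma~\ref{bose} gives $b\geq v_0/m$. So $b\geq CB(1/m,0)=v(r+1)/(k+m)$ by Lemma~\ref{calc}.
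\end{proof}

The bound exceeds $vr/k$ exactly when $k>mr$. This condition cannot be relaxed to $k\geq mr$ for any $m$: replacing each point of a symmetric design by $m$ copies gives a covering with $d=(m-1)n$, $k=mr$ and exactly $vr/k$ blocks.

Fix $\lambda$ and let $k\to\infty$. As $v$ runs over the values with $r<k$, the pair $(x,y)=(r/k,d/k)$ becomes uniformly distributed in the unit square. Apart from a null set, the condition $k>mr$ becomes $y<x\lfloor1/x\rfloor$. This region has area
\[\int_0^1x\lfloor1/x\rfloor\,dx=\sum_{j\geq1}\frac1{2j^2}=\frac{\pi^2}{12}\approx0.82 .\]
The corresponding region for the bounds of \cite{Hor} is $y<\max(x,\frac12)$, of area $\frac58$. Adding the region $y<1-x$ for \eqref{hhs} raises the area to $\frac34$. As an example, Theorem~\ref{basic} gives $C(3891,100)\geq1565$, whereas those bounds give nothing beyond the Sch\"onheim value $1557$.

\section{Weighted bounds}\label{weightSec}

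The next proof adapts a rank estimate of Fan and Hoffman \cite{FanHof}. We write $e_u$ for the standard basis vector indexed by $u$.

\begin{proof}[Proof of Theorem~\ref{weighted}]
Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $M$ with positive eigenvalue. By Lemma~\ref{bose}, $b\geq\sum_u\Pi_{uu}$. Since $M\preceq\Pi M$ and $\|\Pi e_u\|^2=\Pi_{uu}$,
\[M_{uu}\leq\langle\Pi e_u,Me_u\rangle\leq\sqrt{\Pi_{uu}}\,\|Me_u\| .\]
The numbers $M_{uw}/M_{uu}$ lie in $[0,1]$ and have sum $\rho(u)$. Under these constraints the sum of their squares is largest when at most one of them lies strictly between $0$ and $1$. Thus $\|Me_u\|^2\leq M_{uu}^2h(\rho(u))$, and so $\Pi_{uu}\geq1/h(\rho(u))$.
\end{proof}

In particular $b\geq\sum_iv_i/\rho_i$. Because $1/\rho_i$ is convex, Lemma~\ref{calc} gives $b\geq CB(1/\rho_0,1/\rho_1)$, which simplifies to \eqref{hhs}. The full strength of the theorem gives more.

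\begin{corollary}\label{weightedCor}
If $k>r\,h(\rho_0)$, then $C_\lambda(v,k)\geq\lceil CB(1/h(\rho_0),1/h(\rho_1))\rceil$.
\end{corollary}

\begin{proof}
Put $a=h(\rho_0)$, $\alpha=1/a$, $\beta=1/h(\rho_1)$ and $t=\rho_1/a$. From $s\geq na$ and $k>(n+1)a$ we get $t>\frac{2n+1}{n+1}\geq\frac32$. Also $\rho_1\geq2$, and $h(x)\geq\max(\lfloor x\rfloor,x-\frac14)\geq\frac89x$ for $x\geq2$. Hence $\beta\leq9/(8\rho_1)<\alpha$. By concavity, $\rho_2\leq2\rho_1-\rho_0\leq(2t-1)a$, so
\[\alpha+\frac1{\rho_2}\geq\frac{2t^2}{(2t-1)\rho_1}\geq\frac9{4\rho_1}\geq2\beta .\]
The convex sequence $1/\rho_i-(\alpha-i(\alpha-\beta))$ is therefore nonnegative at $i=2$. It is nonpositive at $i=1$, so it is nonnegative for all $i\geq2$. It follows that $1/h(\rho_i)\geq\alpha-i(\alpha-\beta)$ for all $i\geq0$. Now apply Theorem~\ref{weighted} and Lemma~\ref{calc}.
\end{proof}

Whenever \eqref{hhs} exceeds $vr/k$, this corollary applies. Before rounding, it is then strictly stronger than \eqref{hhs} unless $\rho_0$ and $\rho_1$ are both integers. For $d\geq n$ and $r<k$, the bound of \cite[Theorem 11]{Hor} is $CB(\frac{n+1}{2d+2},\frac{n+1}{2(d+k)})$. Its arguments are at most $1/\rho_0$ and $1/\rho_1$ respectively, so it too is implied.

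\section{More bounds for the case $d<r-\lambda$}\label{smallSec}

When $d<n$, the whole of $V_0$ indexes a positive definite submatrix of $M$, and we can eliminate it before counting the other points. Let $\gamma=1-\frac{d(d+k-1)}{n(n+1)}$.

\begin{theorem}\label{small}
Suppose that $r<k$ and $d<n$. Then
\begin{itemize}
\item[(a)] $C_\lambda(v,k)\geq\big\lceil CB\big(1-\frac{d^2}{n(s+k)},1/\rho_1\big)\big\rceil$; and
\item[(b)] $C_\lambda(v,k)\geq\lceil CB(1,\min(\gamma,1/\rho_1))\rceil$ if $\gamma\geq0$.
\end{itemize}
\end{theorem}

\begin{proof}
Write the submatrix of $M$ on $V_0\cup V_1$ as $\left(\begin{smallmatrix}P&E\\E^T&Q\end{smallmatrix}\right)$. Let $g_u\leq d$ be the row sums of $E$ and let $f_w\leq d+k-1$ be its column sums. By Lemma~\ref{matrix}(a),
\[\diag(n-d+g_u)\preceq P\qquad\text{and}\qquad Q\preceq\diag(s+k-f_w).\]
In particular $P$ is positive definite. Let $S=Q-E^TP^{-1}E$. The submatrix is congruent to the direct sum of $P$ and $S$, so $b\geq v_0+\pi(S)$. Moreover $S\preceq Q$, and
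\[S_{ww}\geq n+1-\sum_{u\in V_0}\frac{E_{uw}^2}{n-d+g_u}\geq n+1-\frac{df_w}n,\]
because $E_{uw}\leq g_u\leq d$. Lemma~\ref{matrix}(b), applied with $D=(s+k)I$ and with $D=\diag(s+k-f_w)$, now gives
\[\pi(S)\geq\frac{(n+1)v_1-d^2v_0/n}{s+k}\qquad\text{and}\qquad\pi(S)\geq\sum_{w\in V_1}\frac{n+1-df_w/n}{s+k-f_w},\]
where for the first inequality we used $\sum_wf_w\leq dv_0$. Each summand on the right is monotone in $f_w$ on $[0,d+k-1]$, with end values $1/\rho_1$ and $\gamma$. So $b\geq\alpha v_0+\beta v_1$ for both pairs $(\alpha,\beta)$ in the statement.

It remains to check that $\alpha\geq2\beta$, so that Lemma~\ref{calc} applies. In (a), $(s+k)(\alpha-2\beta)=(d-d^2/n)+(k-n-2)\geq0$. In (b) it follows from $\rho_1\geq2$.
\end{proof}

This implies all three parts of \cite[Theorem 14]{Hor}. Part (a) there is $CB(1-\frac{d^2}{2n(n+1)},\frac{n+2}{2(d+k)})$, and since $k\geq n+2$ neither argument exceeds ours. Part (b) there is $CB(1,\gamma)$ for $d\geq n/2$, and in that range $\gamma\leq1/\rho_1$. Part (c) there is $CB(1,\beta)$ for $d<n/2$, where
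\[0\leq\beta=\sqrt{(n+2)z}-\tfrac12(d+k)z\qquad\text{and}\qquad z=\frac d{(n+1)(n-d)}.\]
The inequality $2\sqrt{(n+2)z}\leq(n+2)/t+tz$, with $t=d+k$ and with $t=n+2$, shows that $\beta\leq\frac{n+2}{2(d+k)}\leq1/\rho_1$ and that $\beta\leq\frac{n\gamma}{2(n-d)}$. The latter gives $0\leq\beta\leq\gamma$.

\section{The optimal weights}\label{optSec}

The proof of Theorem~\ref{optimal} uses the blocks themselves, and not just the row sums of $M$. We cut the blocks into small cells whose incidence matrix $Y$ satisfies $YY^T\approx M$. The cells on a point $u$ have average size at most about $\rho(u)$. Their sizes are integers, so a positive proportion of them have size at most $\lfloor\rho(u)+\eps\rfloor$, and this is where the floor comes from.

\begin{proof}[Proof of Theorem~\ref{optimal}]
We may assume that $\eps<1$. Define
\[T=\left\lceil\frac2\eps\right\rceil,\quad\phi=\frac\eps{2T},\quad\tau=\frac{\phi\eps^2}{64},\quad\eta=\frac{\eps\tau^2}{20T},\quad L=\left\lceil\frac{3T}\eta\right\rceil,\quad K=\sum_{i=0}^L\left(\frac{2T}\eta\right)^i,\]
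and let $x_0=K/\eta$. Take a covering with $v/k\geq x_0$, and note that $\lambda K\leq\eta r$. If $k<2T$, then $r>k$, so $b\geq v$ and there is nothing to prove. Assume that $k\geq2T$.

Let $m_u=\lfloor\rho(u)+\eps\rfloor$ and $U=\{u:\rho(u)<T\}$. The points outside $U$ contribute at most $\eps v/2$ to $\sum_u1/m_u$, so it suffices to prove that
\begin{equation}\label{goal}
b\geq\sum_{u\in U}\frac1{m_u}-\frac{\eps v}2 .
\end{equation}
Let $A$ be the submatrix of $M$ on $U$. If $i\geq n$ then $\rho_i>k/2\geq T$. Hence each $u\in U$ has $A_{uu}<2r$, and row $u$ of $A$ has sum at most $\rho(u)A_{uu}<2Tr$.

\medskip\noindent{\bf Step 1: cutting the blocks into cells.}
Let $\Gamma$ be the graph on $U$ in which distinct $u$ and $w$ are adjacent if $A_{uw}\geq\eta r$. Its degrees are at most $2T/\eta$. So the set $N(u)$ of points within distance $L$ of $u$ has size at most $K$. Summing over the blocks $B$ on $u$,
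\begin{equation}\label{ball}
\sum_{B\ni u}|B\cap N(u)|=\sum_{w\in N(u)}(A_{uw}+\lambda)\leq\rho(u)A_{uu}+\eta r\leq(2T+1)r .
\end{equation}

For each block $B$, consider the components of the subgraph of $\Gamma$ induced on $B\cap U$, and call a component \emph{large} if it has more than $L$ points. If $u$ is in a large component, then $|B\cap N(u)|\geq L$. By \eqref{ball}, this happens for at most $(2T+1)r/L\leq\eta r$ of the blocks on $u$.

Partition $B\cap U$ into \emph{cells} by keeping each component that is not large and breaking each large component into singletons. The cell of $B$ containing $u$ lies in $B\cap N(u)$. Cells from different blocks are regarded as different. Then $u$ is in exactly $r(u)$ cells, and their total size is bounded by \eqref{ball}. In particular their average size is at most $\rho(u)+\eta$.

Let $Y$ be the incidence matrix of the points of $U$ against the cells, and let $H=YY^T$. We claim that $|H_{uw}-A_{uw}|\leq\eta r$ for all $u,w\in U$. Certainly $H_{uw}\leq A_{uw}+\lambda\leq A_{uw}+\eta r$. The inequality $H_{uw}\geq A_{uw}-\eta r$ is clear if $u=w$ or $A_{uw}<\eta r$. Otherwise $u$ and $w$ are adjacent in $\Gamma$, so they share a cell in all but at most $\eta r$ of their $A_{uw}+\lambda$ common blocks. This proves the claim. Both matrices are nonnegative, and their row sums are at most $(2T+1)r$ and $2Tr$ respectively, so
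\begin{equation}\label{frob}
\sum_{u,w\in U}(H_{uw}-A_{uw})^2\leq5T\eta r^2v=\tfrac14\eps v(\tau r)^2 .
\end{equation}

\medskip\noindent{\bf Step 2: $H$ has many large eigenvalues.}
Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $H$ with eigenvalue greater than $\tau r$. Then $(I-\Pi)Y$ has operator norm at most $\sqrt{\tau r}$.

Fix $u\in U$, and let $p$ be the proportion of the cells on $u$ that have size at most $m_u$. The average size of a cell on $u$ is at least $m_u+1-pm_u$, and it is at most $\rho(u)+\eta\leq m_u+1-\eps/2$. As $m_u\leq T$, we have $p\geq\phi$.

Let $\xi$ be the uniform probability vector on these $p\,r(u)\geq\phi r$ cells, and let $z=Y\xi$. Then $z_u=1$. Also $\|z\|^2\leq m_u$, because $z$ is an average of vectors of squared length at most $m_u$. Finally,
\[\|(I-\Pi)z\|^2\leq\tau r\|\xi\|^2\leq\tau/\phi=(\eps/8)^2 .\]
Therefore
\[1=\langle\Pi e_u,z\rangle+\langle e_u,(I-\Pi)z\rangle\leq\sqrt{\Pi_{uu}m_u}+\eps/8,\]
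which gives $\Pi_{uu}\geq1/m_u-\eps/4$. Summing over $U$,
\begin{equation}\label{rk}
\rank\Pi\geq\sum_{u\in U}\frac1{m_u}-\frac{\eps v}4 .
\end{equation}

\medskip\noindent{\bf Step 3: returning to $A$.}
By Lemma~\ref{bose}, $A$ is negative semidefinite on a subspace of codimension at most $b$. This subspace meets the range of $\Pi$ in dimension at least $\rank\Pi-b$. Every nonzero vector $y$ in the intersection has $y^T(H-A)y>\tau r\|y\|^2$. So $H-A$ has at least $\rank\Pi-b$ eigenvalues greater than $\tau r$. The left side of \eqref{frob} is the sum of the squares of the eigenvalues of $H-A$, and hence $\rank\Pi-b\leq\eps v/4$. With \eqref{rk}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{asym}]
We have $\lambda/r\to0$, so $\rho_0\to1+\theta$ and $\rho_1\to1+\theta+\kappa$. Let $\alpha=1/m_0$ and $\beta=1/m_1$. Since $\kappa>m_0$, we have $\alpha\geq2\beta$. For any sufficiently small fixed $\eps>0$, Theorem~\ref{optimal} eventually gives $b\geq\alpha v_0+\beta v_1-\eps v$. The calculation in Lemma~\ref{calc} then gives
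\[b\geq CB(\alpha,\beta)-\frac{\eps v}{k(\alpha-\beta)+1}.\]
By \eqref{cb}, $CB(\alpha,\beta)=\frac vk\big(r+\frac{\alpha-1/\kappa}{\alpha-\beta}+o(1)\big)$. The result follows because $\eps$ is arbitrarily small.
\end{proof}

The bound \eqref{hhs} and those of \cite{Hor} all have the form $CB(\alpha,\beta)$ with $\alpha\leq1/\lfloor\rho_0\rfloor$ and $\beta\leq1/\rho_1$. So Corollary~\ref{asym} exceeds each of them by an amount of order $v/k$ whenever $\kappa>m_0$ and neither $\theta$ nor $\theta+\kappa$ is an integer. Up to a null set, this is the whole region of area $\pi^2/12$ found in Section~\ref{basicSec}. Table~\ref{gains} gives examples.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c||c|c|c|}
\hline
$\kappa$&$\theta$&best bound in \cite{Hor}&bound \eqref{hhs}&Corollary~\ref{asym}\\\hline
$3/2$&$1/4$&$0.47$&$0.31$&$0.67$\\
$5/2$&$5/4$&$0$&$0.19$&$0.40$\\
$5/2$&$7/4$&$0$&$0$&$0.33$\\
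$4$&$3/4$&$0.76$&$0.81$&$0.94$\\\hline
\end{tabular}
\caption{The limiting gain over the Sch\"onheim bound, in units of $v/k$, to two decimal places.}\label{gains}
\end{table}

We now show that the weights in Theorem~\ref{optimal} cannot be increased, and that the two occurrences of $\eps$ cannot both be deleted.

\begin{proposition}\label{sharp}\leavevmode
\begin{itemize}
\item[(a)] For each real $x\geq1$ there is a sequence of $(v,k,1)$-coverings with $v/k\to\infty$ and $b=(1+o(1))v/\lfloor x\rfloor$, in which all but $o(v)$ points share a common value of $\rho(u)$ that tends to $x$.
\item[(b)] There are $(v,k,1)$-coverings with $v/k$ arbitrarily large for which \eqref{ideal} fails.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $q$ be a large prime power, let $\mu=\lfloor x\rfloor$ and let $j=\lfloor q(x-\mu)\rfloor$. Replace each point of $PG(2,q)$ by $\mu$ copies, so that the lines have size $k=\mu(q+1)$. Delete $j$ points, and restore each line to size $k$ using points from one fixed $k$-set of the remaining points. Then $b=q^2+q+1$ and $v=\mu b-j$. Each point outside the fixed set has $r(u)=q+1$ and $\rho(u)=\mu+j/q$.

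(b) Let $p\geq19$ be a prime power and let $q=p^2$. The points of $PG(2,q)$ can be partitioned into $q-p+1$ Baer subplanes, each of which has $q+p+1$ points and meets every line (see \cite{Hir}). Dually, the lines fall into $q-p+1$ classes of size $q+p+1$, each of which covers every point.

Set three classes aside. Give two new points to each of $p+5$ other classes, and one new point to each of the remaining $q-2p-7$ classes. Add each of these $q+3$ new points to every line of its class. All pairs containing an old point are now covered.

In each class that was given one new point, add the other $q+2$ new points to distinct lines. Any pair still uncovered lies among the $2p+10$ new points that were given out in twos. Since $\binom{2p+10}2\leq3(q+p+1)$ for $p\geq19$, we can place these pairs on distinct lines of the three classes set aside. Finally, add new points until every line has exactly two.

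The result is a covering with $v=q^2+2q+4$, $k=q+3$ and $b=q^2+q+1$. Each old point has $\rho(u)=(2q-1)/q<2$. So the old points alone contribute $b$ to the sum in \eqref{ideal}, and the new points contribute a positive amount.
\end{proof}

\section{Some exact covering numbers}\label{exactSec}

Weighting the points of a plane and merging short blocks are standard ways of building coverings (see \cite{Fur,TodFP}, for example). We use the following version. Let $q$ be a prime power, and let $L_1,\ldots,L_{q+1}$ be lines of $PG(2,q)$ with no three concurrent, such as those of a dual conic.

\begin{lemma}\label{plane}
Let $\mu,c_1,\ldots,c_{q+1}$ be nonnegative integers with $c_i+c_j\leq\mu$ for $i\neq j$, and let $k=\mu(q+1)-\sum_ic_i$. Replace each point $x$ of $PG(2,q)$ by $\mu-\sum_{i:x\in L_i}c_i$ copies. Then there are $(q+1)k-\mu q$ points in all, the line $L_i$ has $k-qc_i$ points, and every other line has $k$ points.
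\end{lemma}

\begin{proof}
The numbers of copies are nonnegative because each point is on at most two of the $L_i$. The counts follow because each line has $q+1$ points and any two lines meet once.
\end{proof}

Theorem~\ref{basic} determines exactly how many points can be covered by $q^2+q+1$ blocks, for more than half of the residues of $k$ modulo $q+1$.

\begin{theorem}\label{proj}
Let $q$ be a prime power, and let $k=\mu(q+1)-t$ for integers $\mu\geq2$ and $0\leq t\leq(q+1)/2$. Then $C(v,k)\leq q^2+q+1$ if and only if $v\leq(q+1)k-\mu q$.
\end{theorem}

\begin{proof}
Recall that $C(v,k)$ is nondecreasing in $v$. For sufficiency, apply Lemma~\ref{plane} with $t$ of the $c_i$ equal to $1$ and the rest equal to $0$, and enlarge the short lines.

For necessity, let $v=(q+1)k-\mu q+1$. Then $r=q+1$ and $d=(\mu-1)q-1$, so $m=\mu-1$ in Theorem~\ref{basic}. That theorem gives $C(v,k)>q^2+q+1$, because
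\[(q+2)v-(q^2+q+1)(k+\mu-1)=q^2+2q+3-t(2q+1)>0.\qedhere\]
\end{proof}

The Sch\"onheim bound proves this only for $t\leq1$, and \eqref{hor} applies only for $\mu=2$. F\"uredi \cite{Fur} treated a wider range of residues, but assumed that $k>q(q+1)^2$.

The exact covering numbers in \cite[Theorem 17]{Hor} all equal $q^2+q$. The next result reaches about $\sqrt q$ smaller values. Its lower bound is just \eqref{hhs}, and our contribution is the matching construction.

\begin{theorem}\label{aff}
Let $q$ be a prime power, let $v$ and $k$ be multiples of $q$, and let $y=(q+1)(q-v/k)$. If $0<y\leq\lfloor(q-1)/2\rfloor$, then
\[q^2+q-y-\frac{qy(y+1)}{q^2-1}\leq C(v,k)\leq\lceil q^2+q-y\rceil .\]
In particular, $C(v,k)=q^2+q-y$ if $y$ is an integer and $y(y+1)<q$.
\end{theorem}

\begin{proof}
Write $k=\ell q$ and $v=\ell q^2-iq$, so that $i\geq1$ and $y=(q+1)i/\ell$. Then $r=q$ and $\delta=y/(q+1)$. The lower bound follows from \eqref{hhs} and $v/k<q$.

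For the upper bound, apply Lemma~\ref{plane} with $\mu=\ell+i$. We need $c_1+\cdots+c_{q+1}=\ell(y+1)$. Form $\lceil y\rceil+1\leq(q+1)/2$ disjoint pairs of the lines $L_j$. On $\lfloor y\rfloor+1$ of the pairs, give the $c_j$ the values $\lceil\ell/2\rceil$ and $\lfloor\ell/2\rfloor$. If $y$ is not an integer, split the remainder, which is less than $\ell$, as evenly as possible over the last pair. Let all other $c_j$ be $0$. Any two of the $c_j$ sum to at most $\ell+1\leq\mu$, so the lemma applies and gives $v$ points.

In each of the first $\lfloor y\rfloor+1$ pairs, the two lines have at most $2k-q\ell=k$ points between them, so they can be merged into one block. Enlarging any short blocks, we obtain a covering with $q^2+q-\lfloor y\rfloor$ blocks.
\end{proof}

For example, $q=7$ and $y=2$ give $C(189j,28j)=54$ for every positive integer $j$.

\section{Conclusion}

The partition argument of Section~\ref{basicSec} applies unchanged in two other settings. For packings with $\lambda(v-1)=r(k-1)+d$, $0\leq d<k-1$ and $r>\lambda$, combining it with \cite[Lemma 6]{Hor} shows that there are at most $v(r-1)/(k-m)$ blocks whenever $m=\lfloor d/(r-\lambda)\rfloor+1<k$. For $t$-coverings, under the hypotheses and in the notation of \cite[Lemma 3]{HS}, it gives at least $\binom vs(b_s+1)/(\binom ks+\lfloor d/a_s\rfloor+1)$ blocks whenever $a_s\geq1$.

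Some questions remain. We do not know whether the $\eps$ inside the floor in Theorem~\ref{optimal} is needed, or whether $b\geq v_0/\lfloor\rho_0\rfloor+v_1/\lfloor\rho_1\rfloor$ always holds for $\lambda=1$. Although the weights in Theorem~\ref{optimal} are optimal, we have not shown that Corollary~\ref{asym} is tight. Finally, when $v/k$ is fixed and $k\to\infty$, our bounds tend to \eqref{hhs}. Theorem~\ref{aff} shows that \eqref{hhs} is nearly exact when $v/k$ is just below a prime power, but its accuracy for general ratios is open.

\end{document}
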